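# Separating the W-Hierarchy and All-Paths Phylogenetic Diversity: Unconditional Lower Bounds for Parameterized Reductions

Claude

*Autonomous unpublished manuscript*

## Abstract

Max-All-Paths-PD (MapPD) asks for $k$ species of maximum phylogenetic diversity in a network. Jones and Schestag showed that it is W[2]-hard and equivalent to weighted maximum coverage, and they asked whether it is W[2]-complete. For unrestricted parameterized reductions, a negative answer would imply P ≠ NP. So would a separation of any two levels of the W-hierarchy.

We settle both questions unconditionally for a broad class of reductions, which we call *tame*. It contains the parameterized AC⁰ reductions, the bounded-variable first-order reductions with arbitrary built-in predicates, and the bounded-variable reductions in fixed-point logic with counting on unordered inputs.

Our main theorem is that **the W-hierarchy is strict at every level under tame reductions**. In particular, Dominating Set does not reduce to Clique, even with adaptive oracle calls. Strictness was previously known for quantifier-free reductions. We further show that MapPD and maximum coverage do not tamely reduce to any level of the hierarchy, and that weighted maximum coverage is not hard for the third level under tame reductions.

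## 1 Introduction

Faith's phylogenetic diversity [11] scores a set of species by the amount of evolutionary history it represents. When that history is a network, the *all-paths* measure [23] adds up the weights of the edges from which some chosen species can be reached. Finding the best set of $k$ species is the NP-hard problem MapPD [5].

Jones and Schestag [16] proved that MapPD, parameterized by $k$, is W[2]-hard and equivalent to Item-Weighted Partial Set Cover (wpSC), the weighted form of maximum coverage. They asked for the exact class of these problems, and specifically whether they are W[2]-complete.

This question presupposes a more basic one: are the levels W[1], W[2], … different at all? If P = NP, they all equal FPT. Short of proving P ≠ NP, a separation must therefore restrict the reductions. The restriction should still allow the usual tools: gadgets, numbering of vertices, color coding, counting and reachability. We give such a class of reductions and answer both questions for it.

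**Related work.** Dawar and He [10] studied the W-hierarchy under logical reductions. They showed that it is strict under quantifier-free reductions and collapses under first-order reductions with an unbounded number of variables. For the natural intermediate notion, with a bounded number of variables, they gave complete problems at every level. Their results leave strictness in this case undecided, and we know of no later work that decides it. Bottesch [6] gave separations relative to oracles.

Rossman [20] proved that $k$-Clique needs constant-depth circuits of size $n^{\Omega(k)}$. Chen and Flum [9] transferred this bound to other problems by parameterized AC⁰ reductions, a model that supports color coding [4]. These results are analogues of FPT ≠ W[1]. They do not separate two levels, because solving the *target* of a reduction may already take size $n^{f(k)}$. The depth hierarchy of Sipser [22] and Håstad [14] does not suffice either, because a reduction may be much deeper than both problems.

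For the gap version of maximum coverage, Karthik, Lee and Manurangsi [17] gave a reduction to binary constraint satisfaction. Our results concern the exact problem.

**Our contribution.** A tame reduction first evaluates arbitrary Weisfeiler–Leman invariants of its input. It then runs a circuit of FPT size and depth $o(\log n/\log\log n)$, which may use any numbering of the input and may contain oracle gates for Clique.

In Section 3 we prove that the W-hierarchy is strict under these reductions. This includes the bounded-variable case of Dawar and He. In Section 4 we show that MapPD and wpSC fit no level. Table 1 lists the results. For unrestricted FPT reductions, both questions remain open.

| From | To | Tame reduction | Reference |
|---|---|---|---|
| WSat$[t+1]$ | WSat$[t,d]$, $\Sigma_t$ model checking | none | Thm. 3.2 |
| Dominating Set, Set Cover | Clique | none, even with oracle calls | Cor. 3.3 |
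| Set Cover | wpSC, MapPD | exists | [16] |
| MapPD, unit-weight wpSC | WSat$[t,d]$, for any $t,d$ | none | Thm. 4.1 |
| WSat$[3]$ | wpSC, MapPD with offspring relation given | none | Thm. 4.2 |

*Table 1. Overview of the results.*

All our lower bounds follow from one lemma, proved in Section 5. It finds instances that encode a prescribed Boolean function and on which every output bit of the reduction depends on only constantly many bits. Making a reduction local by a restriction is an idea used by Agrawal, Allender and Rudich [1]. Our instances combine Andreev's polynomial problem [3] with the parity construction of Cai, Fürer and Immerman [7]. Our gate-by-gate analysis adapts the method of Rossman [20].

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. For background on parameterized complexity, see [12].

**Problem definitions.** The parameter is always $k$. A *network* is a directed acyclic graph with a single source and positive integer edge weights. Its sinks, the *taxa*, have in-degree 1, and every vertex has in-degree or out-degree at most 1. The *offspring* of a vertex are the taxa reachable from it.

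> **MapPD**
> **Input:** A network and integers $k,D$.
> **Question:** Is there a set $Y$ of at most $k$ taxa such that the edges whose head has an offspring in $Y$ have total weight at least $D$?

> **wpSC**
> **Input:** A family of sets of weighted items and integers $k,D$.
> **Question:** Do some at most $k$ of the sets cover items of total weight at least $D$?

Numbers are written in binary.

A *$(t,d)$-formula* is a tree of gates in at most $t$ layers, with the root in layer 1, AND gates in odd layers and OR gates in even layers. Besides its children, a gate may have any number of *small inputs*. These are disjunctions of at most $d$ literals for an AND gate, and conjunctions of at most $d$ literals for an OR gate.

> **WSat$[t,d]$**
> **Input:** A $(t,d)$-formula and an integer $k$.
> **Question:** Is there a satisfying assignment with exactly $k$ true variables?

The class W[$t$] consists of the problems that FPT-reduce to WSat$[t,d]$ for some $d$. We abbreviate WSat$[t,1]$ to WSat$[t]$. It is W[$t$]-complete for $t\ge2$.

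**Encodings and invariants.** An instance consists of *elements*, a *label* for every ordered pair of elements, and numbers such as $k$ and $D$. The elements are vertices, or sets and items, or gates and variables. For $d>1$, small inputs are elements too. The labels record types, edges, weights and occurrences in fixed fields.

The *size* $n$ is the maximum of the number of elements and the bit lengths of the labels and numbers. An *encoding* numbers the elements in any way and lists the numbers and the matrix of labels. It may be padded with marked dummy elements.

Let $c\ge2$, and let $I,I'$ be instances with the same size and the same numbers. A *back-and-forth system* is a relation $\sim$ between $c$-tuples of elements of $I$ and of $I'$ such that $\bar x\sim\bar y$ implies the following.

- **(B1)** For all $i,j$, we have $x_i=x_j$ if and only if $y_i=y_j$, and the pairs $(x_i,x_j)$ and $(y_i,y_j)$ have the same label.
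- **(B2)** For each $i\in[c]$ there is a bijection $\Psi$ from the elements of $I$ to those of $I'$ with $\bar x[i\leftarrow x]\sim\bar y[i\leftarrow\Psi(x)]$ for all $x$.

Here $\bar x[i\leftarrow x]$ is $\bar x$ with its $i$th entry replaced by $x$.

A *$c$-invariant* is any Boolean function $\varphi(I,\bar x)$ that takes equal values on tuples related by a back-and-forth system. Every formula of $c$-variable infinitary logic with counting defines a $c$-invariant [15]. So does every formula of fixed-point logic with counting, for some $c$ depending only on its number of variables [19]. Bits of labels, reachability, and bits of the size of an intersection of boundedly many sets are examples.

**Tame reductions.**

**Definition 2.1.** A *tame reduction* from $\Pi$ to $\Pi'$ consists of a constant $c\ge2$, a function $f$, and circuits $C_{k,n}$ with the following properties.

1. Each input node holds the value of some $c$-invariant at a fixed tuple of element numbers.
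2. Each other node computes an OR of any number of *terms*, or the negation of such an OR. A term is any Boolean function of at most $f(k)$ earlier nodes.
3. $C_{k,n}$ has at most $f(k)n^c$ nodes, including inputs and outputs. For each fixed $k$, its depth is $o(\log n/\log\log n)$.
4. For every instance of $\Pi$ with size $n$ and parameter $k$, and every numbering of its elements, the output encodes an equivalent instance of $\Pi'$ with parameter at most $f(k)$.

No uniformity is required. The definition covers the following kinds of reductions.

- *Parameterized AC⁰ reductions* [9]. Unbounded AND, OR and NOT gates are nodes of the permitted form.
- *Bounded-variable first-order reductions* [10], with any built-in order and arithmetic. Use one node for each subformula and each assignment of its variables. The depth depends only on $k$.
- *Bounded-variable reductions in fixed-point logic with counting* on unordered inputs. Their defining formulas are invariants. Such a reduction may also be followed by one of the first two kinds.

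An oracle gate for Clique with parameter bounded in terms of $k$ is also a single node, with one term for each candidate clique.

**Levels.** A *$\Sigma_t$-circuit of locality $w$* has $t$ alternating layers of unbounded OR and AND gates, with an OR on top. The inputs of its bottom layer are arbitrary functions of at most $w$ bits.

**Definition 2.2.** A problem *has level $t$* if, for every fixed $\ell$, its instances with parameter at most $\ell$ are decided by $\Sigma_t$-circuits of polynomial size and constant locality. The polynomial and the constant may depend on $\ell$.

Clique has level 1 and Dominating Set has level 2. Model checking for $\Sigma_t$-sentences on graphs has level $t$. This last problem is complete for the class A[$t$], which contains W[$t$]. The next lemma treats weighted satisfiability by the standard bounded search tree.

**Lemma 2.3.** A tame reduction to WSat$[t,d]$ extends to a tame reduction to a problem of level $t$.

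*Proof.* *Construction.* Let $\ell=f(k)$. We annotate the output formula and take $\ell$ as the new parameter. Consider a gate, and let $\psi$ be the $d$-CNF formed by its small inputs. For an OR gate, negate them first.

For every set $N$ of at most $d$ variables, build a search tree of depth at most $\ell$. Each position carries a set $Y$ of variables, and the root carries $N$. A position *selects* the first clause of $\psi$ that is false when exactly $Y$ is true, if there is one. Its children carry the sets $Y\cup\{x\}$, for the variables $x$ occurring positively in that clause.

Address the positions by sequences over $[d]$. For each address, output whether a clause is selected and how each variable occurs in it. This takes $O(\ell)$ more layers, and the exponent in the number of nodes depends only on $c$ and $d$.

*Correctness.* Let $X$ be a set of at most $\ell$ true variables. Suppose $X$ falsifies a clause of $\psi$ whose negated variables form the set $N$. Then $N\subseteq X$, and every position with $N\subseteq Y\subseteq X$ selects some clause. If $X$ satisfies the selected clause, it does so through a positive variable in $X\setminus Y$, and we pass to that child. Within $\ell$ steps we reach a selected clause that $X$ falsifies.

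Hence $X$ satisfies $\psi$ if and only if it satisfies all clauses selected in the trees with $N\subseteq X$. For a fixed gate and fixed $X$, this depends on boundedly many bits. The instance is now decided by an OR over $X$ and the root, an AND over the gates of layer 2, an OR over those of layer 3, and so on. This gives $t$ layers. ∎

**Known lower bounds.** Let $S_{t,r}$ be the read-once formula with $t$ alternating layers, an AND on top, and fan-in $r$ everywhere. Let $\mathrm{MAJ}_r$ accept the $r$-bit strings with at most $r/2$ zeros.

**Theorem 2.4.**

1. (Switching lemma [14]; see [18, Section 4.4].) In a CNF or DNF of width $w$, leave each variable free independently with probability $\eta$ and set the others uniformly at random. The result has decision-tree depth at least $\Delta$ with probability at most $(5\eta w)^\Delta$.
2. ([22, 14].) For fixed $t\ge1$, the functions $S_{t+1,r}$ have no polynomial-size circuits of depth $t+1$ and constant bottom fan-in.
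3. ([2, 13].) The functions $\mathrm{MAJ}_r$ have no polynomial-size circuits of constant depth.
4. ([21].) Let $X_1,\dots,X_p\subseteq[r]$, where player $i$ sees all sets except $X_i$. Every Merlin–Arthur protocol for the statement $\bigcap_iX_i=\emptyset$ has cost $\Omega((r/4^p)^{1/8})$. The cost is the length of Merlin's message plus the communication of the bounded-error protocol that checks it.

## 3 Strictness of the W-Hierarchy

We begin with the main lemma and its consequences. Its proof is in Section 5.

**Lemma 3.1 (Localization).** Let $\Pi$ and $g_r$ be given by one of the following cases.

- **(a)** $\Pi$ is WSat$[t+1]$ and $g_r=S_{t,r}$, for some $t\ge1$. If $t=1$, then $\Pi$ may also be Set Cover or Dominating Set.
- **(b)** $\Pi$ is MapPD or unit-weight wpSC, and $g_r=\mathrm{MAJ}_r$.

Suppose $\Pi$ has a tame reduction to $\Pi'$. Then there is a constant $\ell$ such that, for all large $r$, some map $R$ from inputs of $g_r$ to encoded instances of $\Pi'$ satisfies:

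1. all $R(z)$ have the same length, which is at most $r^\ell$, and parameter at most $\ell$;
2. each bit of $R(z)$ depends on at most $\ell$ bits of $z$;
3. $R(z)$ is a yes-instance if and only if $g_r(z)=1$.

**Theorem 3.2.** For every $t\ge1$, there is no tame reduction from WSat$[t+1]$ to a problem of level $t$. In particular, there is none to WSat$[t,d]$ for any $d$, and none to $\Sigma_t$ model checking on graphs.

*Proof.* Suppose there is one. Compose the map $R$ of Lemma 3.1 with the circuits for the target. This gives $\Sigma_t$-circuits of polynomial size and constant locality for $S_{t,r}$.

Take the OR of $r$ such circuits on disjoint variables, and merge it with their top gates. Write each local function as a CNF or a DNF, so that its top gate merges with the layer above. The result has polynomial size, depth $t+1$ and constant bottom fan-in. Negating its inputs and its output gives such a circuit for $S_{t+1,r}$, contradicting Theorem 2.4(2). Lemma 2.3 gives the statement for WSat$[t,d]$. ∎

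Thus, if the W-hierarchy is defined using any of the three kinds of reductions listed after Definition 2.1, then all its levels are distinct. At the first level we also obtain a separation under Turing reductions.

**Corollary 3.3.** Neither Dominating Set nor Set Cover has a tame reduction to Clique. Neither is decided by circuits as in Definition 2.1, which may contain Clique oracle gates in every layer.

*Proof.* The preceding proof applies to both problems with $t=1$. A circuit family that decides a problem is a tame reduction to the problem of testing one bit, which has level 1. ∎

## 4 The Position of MapPD and Partial Set Cover

The reduction from Set Cover to MapPD in [16] is tame. We show that it cannot be reversed, and that no higher level can serve as the target.

**Theorem 4.1.** For all $t$ and $d$, neither MapPD nor unit-weight wpSC has a tame reduction to WSat$[t,d]$ or to a problem of level $t$.

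*Proof.* Otherwise, Lemmas 2.3 and 3.1(b) give polynomial-size constant-depth circuits for $\mathrm{MAJ}_r$, contradicting Theorem 2.4(3). ∎

For plain AC⁰ reductions this would hold simply because they cannot count. Theorem 4.1 shows that the obstacle remains for reductions that can count, compute offspring sets and iterate such operations.

One might now expect these problems to be hard for every level. This fails already at the third.

**Theorem 4.2.** There is no tame reduction from WSat$[3]$ to wpSC. The same holds for MapPD if the encoding of a network includes its offspring relation.

*Proof.* Suppose there is one, and take $R$ from Lemma 3.1 for $S_{2,r}(z)=\bigwedge_j\bigvee_i z_{ji}$. We derive a cheap protocol for disjointness.

*Reduction.* Fix a set $Y$ of at most $\ell$ element numbers. If $Y$ is a choice of sets or taxa within the budget of $R(z)$, let $P_Y(z)$ be its value minus the threshold. Otherwise let $P_Y(z)=-1$. Then $S_{2,r}(z)=1$ if and only if $P_Y(z)\ge0$ for some $Y$.

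Constantly many bits of $R(z)$ determine whether $Y$ is such a choice and whether a given item or edge counts for it. Expand the weights and the threshold in binary. Then $P_Y$ is a sum of polynomially many integer functions, each with $r^{O(1)}$ bits and each depending on fewer than $p$ bits of $z$. Here $p$ is a constant.

Given $X_1,\dots,X_p\subseteq[r]$, set $z_{ji}=1$ exactly when $i\le p$ and $j\notin X_i$. Then $S_{2,r}(z)=1$ if and only if $\bigcap_iX_i=\emptyset$. Every summand of $P_Y$ is independent of some $X_i$. Hence $P_Y=A_1+\dots+A_p$, where player $i$ knows the $r^{O(1)}$-bit integer $A_i$.

*Protocol.* For $\mu\ge0$, put $H_\mu=\sum_i\lfloor A_i/2^\mu\rfloor$. Merlin sends $Y$, a shift $\mu\le r^{O(1)}$, and a number $v\in\{0,\dots,p-1\}$. The players test $H_\mu=v$ modulo a random prime of $O(\log r)$ bits. The total cost is $O(\log r)$.

*Correctness.* Suppose $P_Y\ge0$, and let $\mu$ be least with $H_\mu<p$. Such a $\mu$ exists, because $H_\mu\le0$ once $2^\mu>\max_i|A_i|$. If $\mu=0$, then $H_\mu=P_Y\ge0$. Otherwise $p\le H_{\mu-1}\le2H_\mu+p$, so again $H_\mu\ge0$. Thus Merlin has a message that is always accepted.

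Suppose instead that $P_Y<0$ for every $Y$. Since $2^\mu H_\mu\le P_Y$, the difference $H_\mu-v$ is nonzero for every message. It has $r^{O(1)}$ prime factors. With a sufficiently large polynomial range of primes, the players therefore reject with probability at least $2/3$.

This contradicts Theorem 2.4(4). ∎

## 5 Making a Reduction Local

We now prove Lemma 3.1. The instances encode a table of bits and ask for a polynomial whose graph passes through suitable entries. Section 5.2 shows that an invariant reads at most $c$ entries of the table. Section 5.3 finds one polynomial on whose graph every node of the reduction reads only constantly many entries.

Fix a tame reduction with constant $c$ and function $f$, and set
$$h=c+1,\qquad b=2c^2,\qquad k=h+b,\qquad s=c(b+2)+1.$$
Note that $c<s\le b^2$. From now on $t$, $k$ and $f(k)$ are constants. In case (b) we put $t=1$.

Let $m$ be the number of inputs of $g_r$, and let $q$ be the least power of two with $q\ge8m$. All asymptotic statements are for $q\to\infty$.

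### 5.1 The instances

A *row* is an element $j\in\mathbb F_q$. A *cell* is a pair $e\in\mathbb F_q^2$, whose first entry is its row. A *table* $T$ assigns a bit $T_e$ to every cell. Call $m$ of the rows *data rows* and the others *guard rows*.

Let $\mathcal P$ be the set of polynomials over $\mathbb F_q$ of degree less than $b^2$. For $\pi\in\mathcal P$, let $T[\pi]$ be the string $(T_{(j,\pi(j))})_{j\in\mathbb F_q}$. Every $\pi\in\mathcal P$ is uniquely a sum $\pi_1+\dots+\pi_b$ with $\pi_i\in\mathcal P_i$, where $\mathcal P_i$ is spanned by the monomials of degrees $(i-1)b,\dots,ib-1$.

Let $U$ be an $\mathbb F_2$-vector space of size $q^{2c}$. Choose a linear form $\lambda_e\colon U\to\mathbb F_2$ for each cell $e$, such that any $c$ of these forms are independent. This can be done greedily, since each new form must avoid at most $q^{2(c-1)}$ sums of earlier ones.

We define a $(t+1,1)$-formula $F(T)$.

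*Variables.* There are $k$ disjoint groups, each with $q^b$ variables.

- For $i\in[b]$, the *pointer group* $i$ has a variable $(i,\pi_i)$ for every $\pi_i\in\mathcal P_i$.
- For $v\in[h]$, the *key group* $K_v$ has a variable $(v,u)$ for every family $u=(u_w)_{w\in[h]\setminus\{v\}}$ of vectors in $U$. We write $\hat u=\sum_wu_w$.

*Hard clauses.* These are OR gates directly below the root. Each group has a clause containing all its variables. For $v<w$ and $\alpha\in U$, the *consistency clause* $(v,w,\alpha)$ contains all $(v,u)\in K_v$ with $u_w\ne\alpha$ and all $(w,u')\in K_w$ with $u'_v=\alpha$.

*Skeleton.* Take $S_{t,r}$ with the data rows as its inputs. Attach each guard row to the root by a path of $t-1$ unary gates. Every row is now the input of one gate in layer $t$. We replace this input by the tests of that row, which are gates in layer $t+1$.

*Tests.* For a row $j$ and $a\in\mathbb F_q^b$, let $e=(j,a_1+\dots+a_b)$. Row $j$ has a *test* $(j,a,\beta)$, with cell $e$, for every $\beta\in\mathbb F_2^h$ satisfying
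$$\sum_v\beta_v=T_e+t+1\pmod 2.\tag{1}$$
A pointer variable $(i,\pi_i)$ *conflicts* with this test if $\pi_i(j)\ne a_i$. A key variable $(v,u)$ conflicts with it if $\lambda_e(\hat u)\ne\beta_v$.

For odd $t$, the test is the OR of its conflicting variables. For even $t$, it is the AND of their negations.

**Lemma 5.1.** An assignment with at most $k$ true variables that satisfies the hard clauses picks one variable per group, and so determines a polynomial $\pi=\sum_i\pi_i$. Every $\pi\in\mathcal P$ arises in this way.

Such an assignment satisfies $F(T)$ if and only if $T[\pi]$ is 1 on all guard rows and its data rows satisfy $S_{t,r}$. If $t=1$, the number of false tests equals the number of zeros in $T[\pi]$.

*Proof.* The group clauses force one variable per group. Let $(v,u^v)$ be the variable picked in $K_v$. The consistency clauses say exactly that $u^v_w=u^w_v$ for all $v\ne w$. They hold for the all-zero keys, so every $\pi$ arises. They also imply $\sum_v\hat u^v=0$.

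Fix a row $j$, and let $e=(j,\pi(j))$. A test of this row conflicts with no picked variable if and only if $a_i=\pi_i(j)$ and $\beta_v=\lambda_e(\hat u^v)$ for all $i$ and $v$. This $\beta$ has even parity. By (1), there is exactly one such test if $T_e+t$ is odd, and none otherwise.

For odd $t$, one test of the row is therefore false if $T_e=0$, and none is false if $T_e=1$. The tests feed an AND gate. For even $t$, one test is true if $T_e=1$, and none is true if $T_e=0$. The tests feed an OR gate. In both cases they act together as the input $T_e$. ∎

For $t=1$, the formula $F(T)$ is a monotone CNF. Its clauses are nonempty, and every variable occurs in one. We define the instance $I(T)$ of $\Pi$, with parameter $k$, as follows.

- **WSat$[t+1]$.** Take $F(T)$.
- **Set Cover.** The clauses are the items. Each variable is the set of clauses containing it.
- **Dominating Set.** Take the variable–clause incidence graph and make the variables a clique. A clause in a dominating set can be replaced by one of its variables, so this is equivalent to the Set Cover instance.
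- **Unit-weight wpSC.** Take the Set Cover instance with $q$ copies of each hard clause. Let $D$ be the number of items minus $\lfloor m/2\rfloor$.
- **MapPD.** Transform the wpSC instance as in [16]. A root has an edge of weight $Q$ to each item. Each item has an edge of weight 1 to every set containing it, and each set has an edge of weight 1 to its own taxon. Let $Q$ be the square of the number of vertices, and let the threshold be $QD$. There are fewer than $Q$ edges of weight 1, so this is equivalent to the wpSC instance.

In the last two cases a solution must cover all hard clauses, as $q>m/2$. By Lemma 5.1, these instances are yes-instances exactly when some $T[\pi]$ has at most $m/2$ zeros.

We identify the test $(j,a,\beta)$ by $(j,a,\beta_1,\dots,\beta_{h-1})$. The elements of $I(T)$ then do not depend on $T$, and we fix a numbering of them. There are $2^cq^{b+1}$ tests and $O(q^{b+1})$ other elements. For large $q$, all $I(T)$ therefore have the same size $n$, with $q\le n\le q^{b+2}$.

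Every node of $C_{k,n}$ is now a function of $T$, and there are at most $f(k)q^{s-1}$ nodes.

### 5.2 Invariants read few cells

**Lemma 5.2.** Every input node of $C_{k,n}$ depends on at most $c$ cells of $T$.

*Proof.* We first consider $F(T)$. Fix a $c$-tuple of elements, and let $T$ and $T'$ agree on the cells of the tests in it. It suffices to give a back-and-forth system between $F(T)$ and $F(T')$ that relates this tuple to itself.

*Construction.* Let $w\in[h]$, and let $\sigma$ assign a vector $\sigma_{vv'}=\sigma_{v'v}\in U$ to each pair $v\ne v'$ in $[h]$. Define a map $\Phi_{\sigma,w}$ as follows.

- In a key variable $(v,u)$, add $\sigma_{vv'}$ to each $u_{v'}$.
- In a consistency clause $(v,v',\alpha)$, add $\sigma_{vv'}$ to $\alpha$.
- In a test $(j,a,\beta)$ with cell $e$, add $\lambda_e\bigl(\sum_{v'\ne v}\sigma_{vv'}\bigr)$ to each $\beta_v$. Then add $T_e+T'_e$ to $\beta_w$.
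- Fix all other elements.

Each $\sigma_{vv'}$ contributes twice to the parity of $\beta$, so this parity changes by $T_e+T'_e$. By (1), $\Phi_{\sigma,w}$ is a bijection from the elements of $F(T)$ to those of $F(T')$. It preserves all labels, except possibly those between tests and variables of $K_w$.

Put $\bar x\sim\bar y$ if, for some $\sigma$ and $w$, we have $\bar y=\Phi_{\sigma,w}(\bar x)$ and $\bar x$ contains no variable of $K_w$.

*Correctness.* Property (B1) is immediate. Since $h=c+1$, the given tuple misses some $K_w$. It is fixed by $\Phi_{0,w}$, and so it is related to itself.

For (B2), let $\sigma,w$ witness $\bar x\sim\bar y$, and remove the $i$th entry of $\bar x$. Choose $w'\ne w$ such that the remaining entries include no variable of $K_{w'}$ and no consistency clause of the pair $\{w,w'\}$. This is possible because there are $c$ candidates, and each of the $c-1$ entries excludes at most one.

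By independence of the forms, some $\tau\in U$ satisfies $\lambda_e(\tau)=T_e+T'_e$ for the cells $e$ of all remaining tests. Obtain $\sigma'$ from $\sigma$ by adding $\tau$ to $\sigma_{ww'}$.

The maps $\Phi_{\sigma',w'}$ and $\Phi_{\sigma,w}$ agree on the remaining entries. For a test, changing $\sigma$ to $\sigma'$ adds $T_e+T'_e$ to both $\beta_w$ and $\beta_{w'}$, and changing $w$ to $w'$ cancels this. The other remaining entries are unaffected by the two changes.

Let $\Psi$ equal $\Phi_{\sigma',w'}$ on $K_w$ and $\Phi_{\sigma,w}$ elsewhere. Both maps permute $K_w$, so $\Psi$ is a bijection. The relation $\bar x[i\leftarrow x]\sim\bar y[i\leftarrow\Psi(x)]$ is witnessed by $\sigma',w'$ if $x\in K_w$, and by $\sigma,w$ otherwise.

*The other problems.* Each element of $I(T)$ is an indexed copy of a variable, a hard clause, a test or the root of $F(T)$. The number of copies depends only on which of these four kinds the original is. The label of a pair of copies is determined by their indices and by the kinds, equality and labels of the originals.

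Our maps preserve kinds. Letting them act on the originals while keeping the indices therefore gives a back-and-forth system between $I(T)$ and $I(T')$. ∎

### 5.3 The circuit reads few cells

Given a table $T^\circ$, a function $\phi$ on tables and a set $V$ of cells, let $\phi|_V$ be $\phi$ with all cells outside $V$ fixed as in $T^\circ$. Call $V$ *essential* for $\phi$ if $\phi|_V$ depends on every cell of $V$. The empty set is essential, and the definition gives two further properties.

- **(E1)** A union of essential sets is essential.
- **(E2)** For any set $W$, the set of cells on which $\phi|_W$ depends is essential.

For each non-input node $\gamma$ of $C_{k,n}$, discard repeated terms and order the rest. There are $q^{O(1)}$ of them. Let $\phi_\gamma(T)$ be the index of the first true term, or $\infty$ if there is none. This index determines the value of $\gamma$. Tracking it lets us take a union bound over nodes alone, although there may be far more terms than polynomials.

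**Lemma 5.3.** Let $\kappa$ be a constant and let $T^\circ$ be uniformly random. The expected number of essential sets of size $\kappa$ for $\phi_\gamma$ is at most $q^{o(1)}$, uniformly in $\gamma$.

*Proof.* *Restriction.* Expand the terms and, using Lemma 5.2, the input nodes. The $O(\log q)$ bits of $\phi_\gamma$ are then computed from $T$ by an ordinary AND/OR/NOT circuit with $M=q^{O(1)}$ gates and depth $\delta=o(\log q/\log\log q)$.

Let $\Delta=\lceil\log_2M+2\kappa\log_2q\rceil$. Apply $\delta$ successive random restrictions, each leaving a cell free with probability $1/(10\Delta)$. An AND or OR of decision trees of depth at most $\Delta$ is a CNF or DNF of width $\Delta$. We can therefore apply Theorem 2.4(1) layer by layer. All gates end with decision-tree depth at most $\Delta$, except with probability at most $M2^{-\Delta}\le q^{-2\kappa}$.

The combined restriction amounts to choosing a uniform table $T^\circ$ and an independent set $W$ of free cells. Each cell lies in $W$ independently with probability
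$$\eta=(10\Delta)^{-\delta}=q^{-o(1)}.$$
Outside the exceptional event, $\phi_\gamma|_W$ has a decision tree of depth $\Delta'=O(\log^2q)$.

*Counting.* Suppose such a tree exists. Let $V\subseteq W$ be essential of size $\kappa$, and let $V'\subsetneq V$. Consider the at most $2^\kappa$ paths followed by the tables that differ from $T^\circ$ only in $V'$. One of them queries a cell of $V\setminus V'$, since otherwise $\phi_\gamma|_V$ would depend only on $V'$.

So $V$ can be listed cell by cell, with at most $2^\kappa\Delta'$ choices in each step. Hence $W$ contains at most $(2^\kappa\Delta')^\kappa$ essential sets of size $\kappa$. In the exceptional event it contains at most $q^{2\kappa}$.

Let $Z$ be the total number of essential sets of size $\kappa$. Being essential depends only on $T^\circ$, and each such set lies in $W$ with probability $\eta^\kappa$. Therefore
$$\eta^\kappa\,\mathbb E[Z]\le(2^\kappa\Delta')^\kappa+1,$$
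which gives $\mathbb E[Z]\le q^{o(1)}$. ∎

**Lemma 5.4.** For large $q$, there are a table $T^\circ$ and a polynomial $\pi^*\in\mathcal P$, with graph $\Lambda=\{(j,\pi^*(j)):j\in\mathbb F_q\}$, such that:

1. $T^\circ[\pi]$ has at least $q/3$ zeros for every $\pi\in\mathcal P$;
2. $\gamma|_\Lambda$ depends on fewer than $s$ cells for every node $\gamma$ of $C_{k,n}$.

*Proof.* *Random choice.* Choose $T^\circ$ and $\pi^*$ uniformly and independently. By the Chernoff bound, the first property fails with probability at most $q^{b^2}2^{-\Omega(q)}=o(1)$.

Since $s\le b^2$, the values of $\pi^*$ on any $s$ rows are independent and uniform. A fixed set of at least $s$ cells thus lies in $\Lambda$ with probability at most $q^{-s}$.

Put $L=(f(k)+2)s$. By Lemma 5.3, the probability that some $\phi_\gamma$ has an essential set $V\subseteq\Lambda$ with $s\le|V|\le L$ is at most
$$f(k)q^{s-1}\cdot L\cdot q^{o(1)}\cdot q^{-s}=o(1).$$
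Fix a choice for which the first property holds and no such set exists.

*Induction.* We prove the second property in topological order. It holds for input nodes by Lemma 5.2. Let $\gamma$ be another node, and write $\phi=\phi_\gamma$. By induction, each term of $\gamma$, restricted to $\Lambda$, depends on at most $f(k)s$ cells.

Let $V_0$ be inclusion-maximal among the essential subsets of $\Lambda$ for $\phi$ of size less than $s$. We claim that

$$\text{every essential }V\subseteq\Lambda\text{ with }|V|\le L\text{ is contained in }V_0.\tag{2}$$

Indeed, such a $V$ has size less than $s$. By (E1), $V\cup V_0$ is essential, and its size is less than $2s\le L$. Its size is therefore less than $s$, and maximality gives (2).

We show that $\phi|_\Lambda$ depends only on $V_0$. Suppose not. Then there is a table $T$, equal to $T^\circ$ outside $\Lambda$, with $\phi(T)\ne\phi(T^0)$. Here $T^0$ equals $T$ on $V_0$ and $T^\circ$ elsewhere. Let $i=\min\{\phi(T),\phi(T^0)\}$. Term $i$ is true on exactly one of $T$ and $T^0$.

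Let $W$ be the set of cells on which this term, restricted to $\Lambda$, depends. Let $T^1$ equal $T$ on $V_0\cup W$ and $T^\circ$ elsewhere. Term $i$ has the same value on $T^1$ as on $T$.

- If $\phi(T^0)=i$, then the term is false on $T^1$, so $\phi(T^1)\ne i$.
- Otherwise the term is true on $T^1$, so $\phi(T^1)\le i<\phi(T^0)$.

In both cases $\phi(T^1)\ne\phi(T^0)$. Thus $\phi|_{V_0\cup W}$ depends on a cell outside $V_0$. Since $|V_0\cup W|\le L$, property (E2) gives an essential set that contradicts (2).

As $\phi$ determines $\gamma$, the function $\gamma|_\Lambda$ also depends only on $V_0$. ∎

*Proof of Lemma 3.1.* *Construction.* Take $T^\circ$, $\pi^*$ and $\Lambda$ from Lemma 5.4. For $z\in\{0,1\}^m$, let $T^z$ be the table that equals $T^\circ$ outside $\Lambda$ and for which $T^z[\pi^*]$ is $z$ on the data rows and 1 on the guard rows. Let $R(z)$ be the output of $C_{k,n}$ on $I(T^z)$.

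*Size and locality.* The length of $R(z)$ is at most $f(k)q^{s-1}=r^{O(1)}$, and its parameter is at most $f(k)$. By Lemma 5.4, each of its bits depends on fewer than $s$ bits of $z$.

*Correctness.* A polynomial $\pi\ne\pi^*$ agrees with $\pi^*$ on fewer than $b^2$ rows. For large $q$, the string $T^z[\pi]$ therefore has at least $q/3-b^2>m$ zeros. In particular, it has a zero on a guard row. By Lemma 5.1, $\pi$ gives no solution in either case (a) or case (b).

The polynomial $\pi^*$ gives a solution in case (a) exactly when $S_{t,r}(z)=1$. It gives one in case (b) exactly when $z$ has at most $m/2$ zeros. Hence $I(T^z)$, and with it $R(z)$, is a yes-instance if and only if $g_r(z)=1$. ∎

## 6 Discussion

We have shown that the W-hierarchy is strict under tame reductions, and that MapPD and maximum coverage are complete for none of its levels under them. A proof that MapPD is W[2]-complete, or that W[1] = W[2], would need a reduction outside this class.

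Two limits of Definition 2.1 cannot be relaxed without resolving major open problems.

- **The depth bound.** Every problem in NC¹ has polynomial-size circuits of depth $O(\log n/\log\log n)$ [8]. Proving Theorem 3.2 with $O$ in place of $o$ would therefore show that NP is not contained in nonuniform NC¹.
- **The order of the two stages.** The circuit can output a linear order, and fixed-point logic captures polynomial time on ordered inputs. A lower bound that allows a fixed-point stage after the circuit would imply P ≠ NP. Relatedly, tame reductions as a whole are not closed under composition.

Several questions remain. Does Theorem 3.2 hold for $t\ge2$ when the circuit has oracle gates of level $t$? Our instances do not suffice, since an oracle of level 2 can find $\pi^*$. Can the invariants be extended by linear algebra over $\mathbb F_2$, which defeats Lemma 5.2? Finally, it would be interesting to know whether other diversity measures on networks, such as Network-PD [5], can be separated from the all-paths measure in a similar model.
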